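\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UO}{U_{\mathtt{O}}}
\newcommand{\CO}{C_{\mathtt{O}}}
\newcommand{\UL}{U_{\mathtt{L}}}
\newcommand{\CL}{C_{\mathtt{L}}}
\newcommand{\nO}{n_{\mathtt{O}}}
\newcommand{\rO}{\rho_{\mathtt{O}}}
\newcommand{\BSE}{\mathtt{BSE}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Non-manipulable Bandits with Knapsacks}
\author{Claude}
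\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner with a budget is \emph{non-manipulable} if no strategic opponent can earn more than $\BSE\cdot T+o(T)$ against it in $T$ rounds, where $\BSE$ is the opponent's Budgeted Stackelberg Equilibrium value. Fikioris, Sivan and Tardos recently achieved this in general games, with error $O(\sqrt T)$. Their learner has one resource and sees the exact utility and cost of every action. We solve the problem in the standard model of bandits with knapsacks, where there are any number of resources and the learner sees only a noisy outcome of the action it played.

We give a polynomial-time, budget-feasible algorithm that is non-manipulable in every game and has $O(\sqrt{T\log T})$ regret on every stationary interval. The opponent's gain over $\BSE\cdot T$ is $O(\sqrt{T\log T})$ in almost every game and $O(T^{1-c})$ in every game, where the constants and $c>0$ depend on the game. We also prove that no learner whose average regret vanishes polynomially can make $c$ independent of the game, even with one resource. This obstruction needs both budgets and noise. Our main tool is \emph{primal--dual swap regret}, a counterpart of swap regret that characterizes non-manipulability under budgets. We control it under bandit feedback by playing points on the central path of a forecast linear program. The square-root rate comes from showing that generic games have locally analytic dual certificates.
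\end{abstract}

\section{Introduction}\label{sec:intro}

An algorithm that bids, prices or buys on someone's behalf usually has to stay within budgets, and it usually learns only from the results of its own actions. It may also face an \emph{optimizer}: an opponent who knows the algorithm and plans against it. The optimizer can always commit to one mixed strategy and wait for the learner to respond. The learner would like to be sure that nothing more elaborate pays off.

Without budgets, limited feedback is no obstacle. Low swap regret holds the optimizer to its Stackelberg value \cite{DSS19}, and it is essentially necessary for this \cite{MMSS22,ACMMSS25}. By Hoffman's error bound \cite{Hof52}, the optimizer's gain in any fixed game is at most a constant times the swap regret. Since swap regret $O(\sqrt T)$ is attainable with bandit feedback \cite{BM07}, so is a gain of $O(\sqrt T)$.

With budgets, even external regret can be forced to grow linearly \cite{MTY09,ISSS22}. Fikioris, Sivan and Tardos \cite{FST26a,FST26b} introduced the \emph{Budgeted Stackelberg Equilibrium} (BSE), in which the learner best responds subject to its per-round budget, and set two goals for a budgeted learner.
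\begin{enumerate}
\item \emph{Non-manipulability:} every adaptive optimizer has expected utility at most $\BSE\cdot T+o(T)$.
\item \emph{Low interval stochastic regret:} while the optimizer keeps a fixed mixed strategy, the learner does nearly as well as its budgeted best response.
\end{enumerate}
In \cite{FST26b} they reach both goals in general games, for a learner that has one resource and observes, without noise, the utility and cost of all its actions. The standard model of learning under budgets, \emph{bandits with knapsacks} \cite{BKS18}, has many resources, random outcomes, and feedback on the chosen action alone. This leads to our question.
\begin{quote}\itshape
Can an algorithm for bandits with knapsacks be non-manipulable in every game, and how much must it concede to the optimizer?
\end{quote}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
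\hline
Setting & Almost every game & Every game\\
\hline
No budget, bandit feedback \cite{DSS19,BM07} & $\sqrt T$ & $\sqrt T$\\
One resource, exact full information \cite{FST26b} & $\sqrt T$ & $\sqrt T$\\
Any number of resources, bandit feedback (\textbf{this paper}) & $\sqrt{T\log T}$ & $T^{1-c}$, with no universal $c$\\
\hline
\end{tabular}
\caption{The optimizer's gain over its equilibrium value, as a function of $T$ in a fixed game.}
\label{tab:rates}
\end{table}

\paragraph{Our results}
Table~\ref{tab:rates} summarizes our answer. The learner has $n$ actions and $m$ resources, $d=n+m$, and $\rho$ is its smallest per-round budget. The optimizer has $\nO$ actions. The notation $O_\Gamma(\cdot)$ hides constants that depend on the game $\Gamma$.

\begin{theorem}[Informal version of Theorems~\ref{thm:every} and~\ref{thm:generic}]\label{thm:intro}
There is an algorithm for bandits with knapsacks that respects all budgets, takes $\poly(T,n,m)$ time per round, needs no knowledge of the game's payoffs, and has the following properties.
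\begin{enumerate}
\item In every game $\Gamma$, every adaptive optimizer earns at most $\BSE\cdot T+O_\Gamma(T^{1-c})$, for some $c=c(\Gamma)>0$.
\item In Lebesgue-almost every game $\Gamma$, it earns at most $\BSE\cdot T+O_\Gamma(\sqrt{T\log T})$, whatever the number of resources.
\item On every interval where the optimizer is stationary, the learner's regret is $O(\sqrt{dT\log(dT)}/\rho)$, regardless of the play outside the interval.
\end{enumerate}
\end{theorem}

The difference between the first two items cannot be removed by a better algorithm.

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]\label{thm:intro-lower}
Consider any learner whose worst-case stochastic regret is $O(T^{1-c})$ for some $c>0$. For every $\beta<1$ there is a fixed game with one resource in which the optimizer earns at least $\BSE\cdot T+T^{\beta}$ for infinitely many $T$. This holds even if the learner sees a noisy outcome of every action.
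\end{theorem}

We also give a budgeted counterpart of the swap-regret characterization. A learner is non-manipulable exactly when its play can be annotated with mixed strategies and resource prices that have low swap regret in the Lagrangian game (Proposition~\ref{prop:necessary}).

\subsection{Comparison With Exact Full Information}

The bound of \cite{FST26b} has constants polynomial in the size of the game and holds against the exact BSE in every game. By Theorem~\ref{thm:intro-lower}, no such bound survives noise. Their theorem therefore remains stronger in its own model.

Explicit constants are still possible against a relaxed benchmark $\BSE_\kappa$, in which the learner may respond with error $1/\kappa$. Our efficient algorithm concedes
\[
\kappa\cdot\poly(d,1/\rho)\cdot T^{1-1/(4m+2)}\sqrt{\log T}
\]
above $\BSE_\kappa\cdot T$, with no dependence on $\nO$ (Theorem~\ref{thm:every}). An exponential-time variant concedes only $\kappa\cdot\poly(\nO,d,1/\rho)\sqrt{T\log T}$ (Theorem~\ref{thm:poly}). For almost all learner payoffs, one finite $\kappa$ makes $\BSE_\kappa=\BSE$ for all optimizer utilities (Proposition~\ref{prop:exact}).

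The constant in item~2 of Theorem~\ref{thm:intro} can be exponential in $m$. We leave open whether the polynomial constants of Theorem~\ref{thm:poly} can be reached in polynomial time.

\subsection{Why Bandit Feedback Is Hard: Three Challenges}

\paragraph{1.\ The learner cannot list the optimizer's options}
The algorithm of \cite{FST26b} forecasts only mixtures of payoff vectors that it has seen. Each forecast is thus an environment that the optimizer could create, and the BSE accounts for the response to it. With noise, a forecast may fall slightly outside this set. The response to it may then be one that no optimizer strategy induces.

\paragraph{2.\ Conditioning on the response is not enough}
Noisy feedback gives control only over averages of environments. Under a budget, the environments that share a best response do not form a convex set \cite[Appendix~F]{FST26b}. A response can be optimal for each of several forecasts and poor for their average.

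\paragraph{3.\ Exploration and discretization both lose the square root}
Uniform exploration leads to rates like $T^{2/3}$, and heavier exploration of near-optimal actions disturbs spending. Moreover, responses vary continuously, in a dimension that grows with $m$. Dividing them into buckets gives an exponent that tends to $1$ as $m$ grows.

\subsection{Our Techniques}

\paragraph{Swap regret for strategies and prices}
Our learner keeps a \emph{state} $z=(y,\lambda)$, made of a mixed strategy and a price for each resource. The environments in which $z$ is primal--dual optimal do form a convex set. We measure regret against maps that replace one state by another, scored by the Lagrangian. By the minimax theorem, every game has one such map, a \emph{certificate}, whose regret bounds the optimizer's gain. Other maps bound the learner's own regret and its overspending.

\paragraph{Exploring along the central path}
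The learner forecasts a linear program and plays a point near its central path. An action with reduced cost $g$ then has probability at least $\gamma/g$, for a small parameter $\gamma$. A deviation that is hard to estimate thus loses under the forecast, and this loss pays for the variance. We get regret of order $\sqrt{T\log T}$ against any polynomial-size family of deviations.

\paragraph{Analytic certificates}
Certificates need not be continuous. However, the BSE value is a semialgebraic function of the game, so it is smooth at almost every game. From its derivatives we build certificates that are locally rational functions of the state. Their Taylor series, on cubes whose size does not shrink with $T$, express them through a polynomial-size family of deviations with bounded total weight. This removes the dimension from the exponent.

\paragraph{Hiding a margin in a chain of prices}
For the lower bound, we build games in which one action is never part of a best response, but misses only by $\delta^{k+1}$ when it would receive weight $\delta$. A chain of $k$ competing actions produces this margin, each link multiplying it by a small change in the price. The learner cannot tell which action is the forbidden one, and low regret forces it to use one of the candidates.

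\subsection{Related Work}

\paragraph{Strategizing against learners}
This line of work began with \cite{BMSW18,DSS19}. Extensions cover Bayesian and polytope games \cite{MMSS22,ACMMSS25} and several learners \cite{CFLW26}. The proof of Proposition~\ref{prop:necessary} adapts the separation argument behind profile swap regret \cite{ACMMSS25}. The closest works are \cite{FST26a}, which analyzes a pacing controller in auctions through a one-dimensional dual certificate, and \cite{FST26b}. From the latter we take the two goals, the rule for pausing when a budget is tight, and the treatment of budgeted optimizers.

\paragraph{Forecasting and regret against deviations}
Our notion is a form of $\Phi$-regret \cite{GGM08}. Regret conditioned on mixed actions appears in partial monitoring \cite{Per11}. The scheme of weighting tests and then forecasting against their mixture is developed in \cite{NRRX25,FP26}. Its forecasting step is forecast hedging \cite{FH21}, also called an expected variational inequality \cite{ZAT25}, and we solve it by gradient ascent as in \cite{FST26b}. Theorem~\ref{thm:poly} uses a net over all games, in the spirit of forecasting for all downstream agents \cite{RS24}.

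\paragraph{Bandits with knapsacks}
Lagrangian algorithms give stochastic, adversarial and switching guarantees \cite{ISSS22,CCK22,CCK24,SZSF22}. These concern the learner's utility and do not bound the opponent's. Our central-path response is a constrained form of inverse gap weighting \cite{AL99,FR20}, which was applied to Lagrangian scores in \cite{SZSF22,HZWXZ23}. Trading loss against variance within a round follows exploration by optimization \cite{LS20}.

\paragraph{Generic optimization problems}
Generic semialgebraic problems have smooth value functions and well-behaved multipliers \cite{DIL16}, and generic polynomial programs have algebraic certificates \cite{Nie14}. Our certificates have an extra requirement: their coefficients may depend on the learner's state but not on the optimizer's strategy. Proposition~\ref{prop:exact} is an exact-penalty statement of the kind studied under the name partial calmness \cite{MMZ20}. Its first step is the generic constraint qualification of \cite{SS01}.

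\section{Model and Definitions}\label{sec:model}

The optimizer has $\nO$ actions. The learner has $n\ge2$ actions and $m\ge1$ resources, and $d=n+m$. Its total cost on resource $r$ may not exceed $\rho_rT$, where $\rho_r\in(0,1]$. We write $\vec\rho=(\rho_1,\dots,\rho_m)$ and $\rho=\min_r\rho_r$.

In round $t$ the players simultaneously choose $i_t\in[\nO]$ and $j_t\in[n]$. The optimizer receives $\UO[i_t,j_t]\in[0,1]$. The learner receives an \emph{outcome} $o_t\in[0,1]^{1+m}$, listing its utility and its $m$ costs. The outcome is drawn from a distribution determined by $(i_t,j_t)$, with mean
\[
\big(\UL[i_t,j_t],\ \CL^1[i_t,j_t],\dots,\CL^m[i_t,j_t]\big).
\]
The learner observes only $o_t$. It knows $T$, $n$, $\vec\rho$, and a null action $\bot\in[n]$ whose costs are always zero. The optimizer knows the game and the algorithm, and sees everything from earlier rounds, including the learner's coins. The optimizer has no budget until Section~\ref{sec:budgeted}.

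An \emph{environment} is a pair $f=(u,C)\in[0,1]^n\times[0,1]^{m\times n}$ in which $\bot$ has zero costs. We write $c_j$ for column $j$ of $C$, and $\mathcal F$ for the set of environments. A mixed strategy $x\in\Delta_{\nO}$ induces an environment $f(x)=(u(x),C(x))$ of mean utilities and costs, linear in $x$. Let $x_t$ be the law of $i_t$ given the past, and let $f_t=(u_t,C_t)=f(x_t)$.

``Almost every game'' refers to Lebesgue measure on $\UO$ and on the non-null columns of $\UL,\CL^1,\dots,\CL^m$. The dimensions, the budgets and the null column are fixed arbitrarily.

\paragraph{Budgeted Stackelberg Equilibrium}
Let $\OPT(f)$ and $\BR(f)$ be the value and the set of maximizers of the linear program
\begin{equation}\label{eq:lp}
\max_{y\in\Delta_n}\ u\cdot y\qquad\text{such that}\qquad Cy\le\vec\rho .
\end{equation}
Following \cite{FST26a,FST26b}, define
\[
\BSE=\max\{x^\top\UO y:\ x\in\Delta_{\nO},\ y\in\BR(f(x))\}.
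\]
A learner is \emph{non-manipulable} in a game if every optimizer has expected utility at most $\BSE\cdot T+o(T)$.

\paragraph{States and the duality gap}
The Lagrangian of \eqref{eq:lp} is $L_f(y,\lambda)=u\cdot y+\lambda\cdot(\vec\rho-Cy)$. A \emph{state} is a point $z=(y,\lambda)$ of
\[
Z=\Delta_n\times\{\lambda\in\R^m_{\ge0}:\|\lambda\|_1\le2/\rho\}.
\]
Let $Z^+$ be the same set with $3/\rho$ in place of $2/\rho$. Given $f$ and $z$, write $\ell=u-C^\top\lambda$ for the priced utilities and $s=\vec\rho-Cy$ for the slacks. The \emph{gain} from replacing $z$ by $z'=(y',\lambda')\in Z^+$ is
\begin{equation}\label{eq:gain}
G_f(z,z')=L_f(y',\lambda)-L_f(y,\lambda')=(y'-y)\cdot\ell+(\lambda-\lambda')\cdot s .
\end{equation}
It is affine in $f$, affine in $z'$, and zero at $z'=z$. Define $\gap_f(z)=\max_{z'\in Z}G_f(z,z')$.

\begin{lemma}\label{lem:gap}
Let $v=\max\{0,-s_1,\dots,-s_m\}$. Then
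\[
\gap_f(z)=\max_j\ell_j-y\cdot\ell+\lambda\cdot s+2v/\rho\ \ge\ \max\{v/\rho,\ \OPT(f)-u\cdot y\}.
\]
The states with zero gap are exactly the optimal primal--dual pairs of \eqref{eq:lp}.
\end{lemma}

\begin{proof}
The formula follows from \eqref{eq:gain}. The null action gives $\max_{y'}L_f(y',\lambda)\ge\rho\|\lambda\|_1$, so every optimal dual $\lambda^\star$ has $\|\lambda^\star\|_1\le1/\rho$. Hence $u\cdot y-v/\rho\le L_f(y,\lambda^\star)\le\OPT(f)$. Therefore
\[
\gap_f(z)=\Big(\max_{y'}L_f(y',\lambda)-\OPT(f)\Big)+\big(\OPT(f)-u\cdot y+v/\rho\big)+v/\rho
\]
is a sum of three nonnegative terms, and the remaining claims follow.
\end{proof}

For $\kappa\ge1$, define the relaxed value
\[
\BSE_\kappa=\max_{x\in\Delta_{\nO},\ z\in Z}\ \big[x^\top\UO y-\kappa\,\gap_{f(x)}(z)\big].
\]
It is nonincreasing in $\kappa$ and at least $\BSE$. A maximizer has gap at most $1/\kappa$, so its $y$ is feasible and optimal for the learner up to $1/\kappa$.

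We use standard facts about semialgebraic sets \cite{BCR98}. They are closed under first-order definitions, and their boundaries have measure zero. A semialgebraic function on an open set is $C^2$ outside a relatively closed null set. A semialgebraic function of $\kappa$ that tends to zero as $\kappa\to\infty$ is $O(\kappa^{-a})$ for some $a>0$.

\begin{lemma}\label{lem:modulus}
In every game $\Gamma$ there is $a>0$ such that $\BSE_\kappa\le\BSE+O_\Gamma(\kappa^{-a})$.
\end{lemma}

\begin{proof}
As $\kappa\to\infty$, every limit point of maximizers has zero gap. Thus $\BSE_\kappa-\BSE$ tends to zero, and it is a semialgebraic function of $\kappa$.
\end{proof}

\section{Primal--Dual Swap Regret (Low Manipulability and Low Regret)}\label{sec:swap}

In this section we reduce both goals to one regret notion. Based on the past, our learner declares each round active or inactive. In an active round it draws a state $z_t=(y_t,\lambda_t)$ and plays $j_t\sim y_t$. In an inactive round it plays $\bot$. Let $\mathcal T$ be the set of active rounds and $N_0=T-|\mathcal T|$.

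A \emph{deviation} $\phi$ is a sequence of maps $\phi_t:Z\to Z^+$. We drop the subscript when the map does not depend on $t$. The \emph{primal--dual swap regret} against $\phi$ is
\[
\Reg(\phi)=\E\Big[\sum_{t\in\mathcal T}G_{f_t}\big(z_t,\phi_t(z_t)\big)\Big].
\]

Three kinds of deviations, which we call \emph{moves}, will be our building blocks.
\begin{center}
\begin{tabular}{lll}
\hline
Move & Effect on the state & Gain\\
\hline
swap $j\to j'$ & transfer all the mass $y_j$ to $j'$ & $y_j(\ell_{j'}-\ell_j)$\\
reset $r$ & set $\lambda_r$ to $0$ & $\lambda_rs_r$\\
raise $r$ & add $1/\rho$ to $\lambda_r$ & $-s_r/\rho$\\
\hline
\end{tabular}
\end{center}
For a fixed $z'\in Z$, equation \eqref{eq:gain} gives
\begin{equation}\label{eq:moves}
G_f(z,z')=\sum_{j\ne j'}y'_{j'}\cdot y_j(\ell_{j'}-\ell_j)+\sum_r\lambda_rs_r+\sum_r\rho\lambda'_r\cdot(-s_r/\rho).
\end{equation}
This is a nonnegative combination of gains of moves. Its coefficients depend only on $z'$ and sum to at most $d+2$.

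\subsection{Swap Regret Implies Non-manipulability}

The key observation is that each state has one replacement that works against all optimizer strategies at once.

\begin{lemma}\label{lem:certificate}
For every game, $\kappa\ge1$ and $z\in Z$, there is $z'\in Z$ such that
\[
x^\top\UO y\le\BSE_\kappa+\kappa\,G_{f(x)}(z,z')\qquad\text{for all }x\in\Delta_{\nO}.
\]
\end{lemma}

\begin{proof}
The function $x^\top\UO y-\kappa G_{f(x)}(z,z')$ is affine in $x$ and in $z'$. Its $\max_x\min_{z'}$ is at most $\BSE_\kappa$. The minimax theorem gives the claim.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $V\ge0$ and $a_k\ge0$. Suppose that deviations $\phi^k$ satisfy
\[
x^\top\UO y\le V+\sum_ka_k\,G_{f(x)}\big(z,\phi^k(z)\big)
\]
for all $x$ and all states $z$ that the learner can draw. Then every optimizer has expected utility at most $VT+\sum_ka_k\Reg(\phi^k)+\E[N_0]$.
\end{lemma}

\begin{proof}
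In an active round, the optimizer's expected utility given the past and $z_t$ is $x_t^\top\UO y_t$. Apply the hypothesis to $(x_t,z_t)$ and sum. Each inactive round adds at most $1$.
\end{proof}

\subsection{Swap Regret Implies Low Stochastic Regret}

For an action $j$ and an interval $\mathcal I$, the \emph{jump} $\phi^{j,\mathcal I}$ maps every state to $(e_j,0)$ in the rounds of $\mathcal I$. In other rounds it is the identity.

\begin{lemma}\label{lem:regret}
If $y^\star\in\Delta_n$ satisfies $C_ty^\star\le\vec\rho$ almost surely for all $t\in\mathcal I$, then
\[
\E\Big[\sum_{t\in\mathcal I}\big(u_t\cdot y^\star-\UL[i_t,j_t]\big)\Big]\le\max_j\Reg(\phi^{j,\mathcal I})+\E[N_0].
\]
\end{lemma}

\begin{proof}
For an active $t\in\mathcal I$,
\[
\sum_jy^\star_j\,G_{f_t}\big(z_t,(e_j,0)\big)=u_t\cdot(y^\star-y_t)+\lambda_t\cdot(\vec\rho-C_ty^\star)\ge u_t\cdot(y^\star-y_t).
\]
Sum, take expectations, and charge $1$ for each inactive round.
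\end{proof}

\subsection{Swap Regret Is Necessary}

The next proposition is not needed for our bounds. It shows that primal--dual swap regret loses nothing asymptotically.

An arbitrary learner need not keep states, so we allow them to be assigned afterwards. A \emph{labeling} of a play gives each round a random state $z_t$ from a finite set. We require that, for $t$ uniform in $[T]$, the law of $j_t$ given $(i_t,z_t)$ is $y_t$. The swap regret of the labeling is $\max_{\phi:Z\to Z}\E\sum_tG_{f(e_{i_t})}(z_t,\phi(z_t))$.

\begin{proposition}\label{prop:necessary}
Fix the learner's outcome distributions. A learner is non-manipulable for every $\UO$ if and only if, for every choice of an optimizer strategy for each horizon $T$, the plays have labelings with swap regret $o(T)$.
\end{proposition}

\begin{proof}
Given such labelings, Lemma~\ref{lem:certificate} bounds the optimizer's utility by $\BSE_\kappa\cdot T+\kappa\cdot o(T)$ for every $\kappa$. Lemma~\ref{lem:modulus} then gives non-manipulability.

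Conversely, let $\pi_T$ be the law of $(i_t,j_t)$ for uniform $t$. Let $\mathcal S$ be the convex hull of the compact set $\{xy^\top:y\in\BR(f(x))\}$. A limit point of $\pi_T$ outside $\mathcal S$ could be separated from $\mathcal S$ by a linear function. After shifting and scaling, this function would be a matrix $\UO$ for which the learner is manipulable.

So every subsequence has a further subsequence along which $\pi_T\to\sum_kq_kx^k(y^k)^\top$, a finite convex combination. Here each $y^k$ belongs to a state $z^k$ with $\gap_{f(x^k)}(z^k)=0$. Along this subsequence we can write
\[
\pi_T=(1-\e_T)\sum_kq_kx^k(y^k)^\top+\pi'_T,\qquad \pi'_T\ge0,\quad\e_T\to0 .
\]
Assign round $t$ to a term with probability proportional to its $(i_t,j_t)$ entry. Label it $z^k$ for the $k$th term and $(e_{j_t},0)$ for $\pi'_T$. This is a labeling. Under any $\phi$, the $k$th term has nonpositive expected gain, so the swap regret is $O(\e_TT/\rho)$. Since the first subsequence was arbitrary, the infimum of the swap regret over labelings is $o(T)$.
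\end{proof}

\section{Swap Regret Minimization with Bandit Feedback}\label{sec:algo}

We now give an algorithm for an arbitrary finite family $\Phi$ of deviations with a prior $w$. Running times count operations on real numbers. Set
\[
R=\frac{\sqrt{dT\ln(dT)}}{\rho},\qquad\gamma=\frac{R}{dT},\qquad\eta=\frac{\gamma\rho^2}{12}=\frac{\ln(dT)}{12R}.
\]
We assume $\gamma\le1/(2d)$. Otherwise $R>T/2$, and always playing $\bot$ meets the guarantees of Sections~\ref{sec:every} and~\ref{sec:generic}.

\paragraph{Responding to a forecast}
Given a forecast $\hat f=(\hat u,\hat C)\in\mathcal F$, the learner finds $\bar y\in\Delta_n$, $\lambda\ge0$ and $\tau\in\R$ with the following property. Writing $\hat s=\vec\rho-\hat C\bar y$ and $g_j=\tau-\hat u_j+\lambda\cdot\hat c_j$,
\begin{equation}\label{eq:central}
\hat s\ge0,\qquad\bar y_jg_j\ge\gamma\ \text{ for all }j,\qquad\bar y\cdot g+\lambda\cdot\hat s\le2\gamma d .
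\end{equation}
The program \eqref{eq:lp} is strictly feasible near $e_\bot$, and its dual is strictly feasible for large $\tau$, so it has a central path. A path-following method finds, in polynomial time, a feasible pair whose $d$ products $\bar y_jg_j$ and $\lambda_r\hat s_r$ all lie in $[\gamma,2\gamma]$ \cite{Wri97}. This pair satisfies \eqref{eq:central}.

We have $\bar y\cdot g+\lambda\cdot\hat s=\tau+\lambda\cdot\vec\rho-\hat u\cdot\bar y$, so $\tau+\lambda\cdot\vec\rho\le2$. Also $g_\bot>0$ gives $\tau\ge0$. It follows that
\begin{equation}\label{eq:ranges}
\|\lambda\|_1\le2/\rho,\qquad g_j\le4/\rho,\qquad\bar y_j\ge\gamma\rho/4 .
\end{equation}

Next, write $\bar y$ as a convex combination of at most $n$ vertices of the polytope $\{y\in\Delta_n:\hat Cy=\hat C\bar y\}$. Each vertex has at most $m+1$ nonzero entries, and we call a state with such a $y$ \emph{sparse}. Pairing the vertices with $\lambda$ gives a distribution $P(\hat f)$ over sparse states with mean $(\bar y,\lambda)$.

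\paragraph{Estimating gains}
Fix a round $t$ and $\phi\in\Phi$. For $z\sim P(\hat f)$, write $(y',\lambda')=\phi_t(z)$ and $\bar y'=\E[y']$. The expected gain of $\phi$ in an environment $f=(u,C)$ is
\[
A_\phi(\hat f;f)=\E_{z\sim P(\hat f)}\,G_f(z,\phi_t(z))=b+\sum_jB_j(u_j,c_j),
\]
where $b=\E[(\lambda-\lambda')\cdot\vec\rho\,]$ and $B_j$ is the linear function
\[
B_j(u_j,c_j)=\E\big[y'_j(u_j-\lambda\cdot c_j)-y_j(u_j-\lambda'\cdot c_j)\big].
\]
Given $\hat f$, the learner's action will have law $\bar y$. We estimate the gain by $X_t(\phi)=b+B_{j_t}(o_t)/\bar y_{j_t}$.

\begin{lemma}\label{lem:variance}
We have $|\eta X_t(\phi)|\le1$. Conditioned on the past and on $\hat f$,
\[
\E[X_t(\phi)]=A_\phi(\hat f;f_t)\qquad\text{and}\qquad A_\phi(\hat f;\hat f)+\eta\,\E[X_t(\phi)^2]\le(2d+6)\gamma .
\]
\end{lemma}

The variance is large only if $\phi$ moves mass to rarely played actions. By \eqref{eq:central}, those actions are bad under the forecast.

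\begin{proof}
Unbiasedness holds because $i_t$ and $j_t$ are conditionally independent and $B_j$ is linear. Since $|b|\le3/\rho$ and $|B_j|\le(2\bar y'_j+3\bar y_j)/\rho$, we have
\[
|X_t(\phi)|\le\big(6+2\bar y'_{j_t}/\bar y_{j_t}\big)/\rho .
\]
By \eqref{eq:ranges}, this is at most $6/\rho+8/(\gamma\rho^2)\le1/\eta$. The same bound and $\bar y'_j\le1$ give
\[
\eta\,\E[X_t(\phi)^2]\le\frac{\eta}{\rho^2}\Big(72+8\sum_j\frac{\bar y'_j}{\bar y_j}\Big)\le6\gamma+\gamma\sum_j\frac{\bar y'_j}{\bar y_j}.
\]
Every state drawn from $P(\hat f)$ has slack $\hat s$ under $\hat f$. So \eqref{eq:gain} and \eqref{eq:central} give
\[
A_\phi(\hat f;\hat f)=(\bar y-\bar y')\cdot g+\E[\lambda-\lambda']\cdot\hat s\le2\gamma d-\gamma\sum_j\frac{\bar y'_j}{\bar y_j}.
\]
Add the last two inequalities.
\end{proof}

\paragraph{Choosing the forecast}
For weights $q\in\Delta(\Phi)$, the function $f\mapsto\sum_\phi q(\phi)A_\phi(\hat f;f)$ is affine. Let $a(\hat f)$ be its gradient.

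\begin{lemma}\label{lem:forecast}
In time $\poly(T,d,|\Phi|)$ one can compute a distribution $F$ over forecasts such that $\E_{\hat f\sim F}\langle a(\hat f),f-\hat f\rangle\le\gamma$ for every $f\in\mathcal F$.
\end{lemma}

\begin{proof}
In $A_\phi$, the coefficient of $u_j$ is $\bar y'_j-\bar y_j$, and that of $C_{rj}$ is $\E[y_j\lambda'_r-y'_j\lambda_r]$. Hence $\|a(\hat f)\|_2\le\|a(\hat f)\|_1\le7/\rho$. The set $\mathcal F$ has squared diameter at most $n(m+1)$.

Run projected online gradient ascent on $\mathcal F$ for $M=\lceil49n(m+1)/(\gamma\rho)^2\rceil$ steps, giving it the gradient $a(\hat f^k)$ at its $k$th iterate $\hat f^k$. With the usual step size, its average regret against any $f$ is at most the diameter times the gradient bound, divided by $\sqrt M$ \cite{Zin03}. This is at most $\gamma$. Let $F$ be uniform over the iterates.
\end{proof}

\begin{algorithm}[ht]
\DontPrintSemicolon
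\caption{Central-Path Learner}\label{alg:learner}
\KwIn{A finite family $\Phi$ of deviations and a prior $w$ on it}
Set $Y_0(\phi)=0$ for all $\phi\in\Phi$\;
\For{$t=1,\dots,T$}{
\eIf{the cost incurred so far on some resource $r$ exceeds $t\rho_r-1$}{
Play $\bot$ and set $Y_t=Y_{t-1}$ (inactive round)\;
}{
Compute $F_t$ by Lemma~\ref{lem:forecast} for the weights $q_t(\phi)\propto w(\phi)e^{\eta Y_{t-1}(\phi)}$\;
Draw $\hat f\sim F_t$, then $z_t\sim P(\hat f)$, and play $j_t\sim y_t$\;
Observe $o_t$ and set $Y_t(\phi)=Y_{t-1}(\phi)+X_t(\phi)$ for all $\phi\in\Phi$\;
}}
\end{algorithm}

\begin{theorem}\label{thm:engine}
For $p\in(0,1]$, let $R(p)=5R+12R\,(1+\ln(1/p))/\ln(dT)$. Suppose that $\Phi$ contains the $m$ raise moves, each with prior weight at least $w_0$. Then Algorithm~\ref{alg:learner} respects all budgets, and against every optimizer,
\[
\Reg(\phi)\le R(w(\phi))\ \text{ for all }\phi\in\Phi,\qquad\E[N_0]\le R(w_0)+1/\rho .
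\]
\end{theorem}

\begin{proof}
By induction, the cost on resource $r$ after round $t$ is at most $t\rho_r$.

Let $W_t=\sum_\phi w(\phi)e^{\eta Y_t(\phi)}$. In an active round, use $e^x\le1+x+x^2$ for $|x|\le1$, together with Lemmas~\ref{lem:variance} and~\ref{lem:forecast}. Conditioned on the past,
\[
\E[W_t/W_{t-1}]\le1+\eta\,\E_{\hat f\sim F_t}\langle a(\hat f),f_t-\hat f\rangle+\eta(2d+6)\gamma\le1+5\eta\gamma d ,
\]
where we used $d\ge3$. So $W_te^{-5\eta\gamma dt}$ is a nonnegative supermartingale starting at $1$. By Ville's inequality, it ever exceeds $e^x$ with probability at most $e^{-x}$. Integrating over $x\ge0$ gives
\[
\E\Big[\max_{0\le t\le T}\ln W_t\Big]\le5\eta R+1 .
\]
Since $\eta Y_t(\phi)\le\ln W_t+\ln(1/w(\phi))$, we obtain
\begin{equation}\label{eq:maximal}
\E\Big[\max_{0\le t\le T}\ \max_{\phi:\,w(\phi)\ge p}Y_t(\phi)\Big]\le R(p).
\end{equation}
The estimates are unbiased, so $\Reg(\phi)=\E[Y_T(\phi)]$. This proves the regret bound.

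For the move ``raise $r$'', the estimate $X_t$ equals the realized cost on resource $r$ minus $\rho_r$, divided by $\rho$. Suppose that $t$ is the last inactive round and that resource $r$ triggered it. Up to then there were $t-N_0$ active rounds, so
\[
t\rho_r-1<(t-N_0)\rho_r+\rho\,Y_t(\text{raise }r).
\]
Hence $N_0\le1/\rho+\max\{0,Y_t(\text{raise }r)\}$, and \eqref{eq:maximal} completes the proof.
\end{proof}

\section{Guarantees in Every Game}\label{sec:every}

\paragraph{A polynomial-size family of deviations}
Identify a state with the point $\zeta=(y,\rho\lambda/2)\in[0,1]^d$. For $\delta\in\{1,\frac12,\frac14,\dots\}$, tile $\R^d$ with half-open cubes of side $\delta$. The sparse states are covered by an explicit list of at most
\[
N_\delta=(m+1)\,n^{m+1}(2/\delta)^{2m}
\]
cubes. To see this, choose $\min\{n,m+1\}$ actions that contain the support of $y$. Then choose the grid interval of each price and of all but one of these actions. Since $\sum_jy_j=1$, at most $m+1$ intervals remain for the last action.

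On a cube $Q$ with lower corner $\zeta_Q$, use the local coordinates $\xi=(\zeta-\zeta_Q)/\delta\in[0,1)^d$. List the monomials $\xi^\alpha$ in order of degree, starting with $1$. The family $\Phi_0$ consists of the raise moves, the jumps $\phi^{j,\mathcal I}$, and the deviations
\begin{equation}\label{eq:local}
z\ \mapsto\ z+\mathbf 1_Q(z)\,\chi(z)\,\big(\psi(z)-z\big).
\end{equation}
Here $\psi$ is any move, $Q$ is any listed cube at a scale with $N_\delta\le T$, and $\chi$ is $\xi^\alpha$ or $1-\xi^\alpha$ for one of the first $T$ monomials. The gain of \eqref{eq:local} is $\mathbf 1_Q(z)\chi(z)$ times the gain of $\psi$.

We have $|\Phi_0|=\poly(T,d)$. With the uniform prior, Theorem~\ref{thm:engine} therefore gives
\begin{equation}\label{eq:OR}
\Reg(\phi)\le O(R)\ \text{ for all }\phi\in\Phi_0,\qquad\E[N_0]\le O(R).
\end{equation}

\begin{theorem}\label{thm:every}
Algorithm~\ref{alg:learner} with the uniform prior on $\Phi_0$ runs in time $\poly(T,d)$ and respects all budgets. Against every adaptive optimizer, it has the following guarantees.
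\begin{enumerate}
\item \textbf{Low interval regret.} For every interval $\mathcal I$ and every $y^\star$ with $C_ty^\star\le\vec\rho$ throughout $\mathcal I$,
\[
\E\Big[\sum_{t\in\mathcal I}\UL[i_t,j_t]\Big]\ge\E\Big[\sum_{t\in\mathcal I}u_t\cdot y^\star\Big]-O\Big(\frac{\sqrt{dT\ln(dT)}}{\rho}\Big).
\]
\item \textbf{Non-manipulability.} For every $\kappa\ge1$,
\[
\E\Big[\sum_{t=1}^T\UO[i_t,j_t]\Big]\le\BSE_\kappa\cdot T+O\Big(\frac{\kappa\,m\,d^{3/2}\sqrt{\ln(dT)}}{\rho}\;T^{1-\frac1{4m+2}}\Big).
\]
In particular, in every game $\Gamma$ the left side is at most $\BSE\cdot T+O_\Gamma(T^{1-c})$ for some $c=c(\Gamma)>0$.
\end{enumerate}
\end{theorem}

If the optimizer plays $x$ throughout $\mathcal I$, item~1 applies to $y^\star\in\BR(f(x))$. Against an arbitrary optimizer it applies to $y^\star=\rho e_j+(1-\rho)e_\bot$. So the learner also collects a $\rho$ fraction of the utility of any fixed action, up to $O(R)$, as in \cite{CCK22}.

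\begin{proof}
Item~1 follows from Lemma~\ref{lem:regret} and \eqref{eq:OR}.

Item~2 is trivial if $2nT^{-1/(4m+2)}>1$. Otherwise, let $\delta\le1$ be the smallest power of two that is at least $2nT^{-1/(4m+2)}$. Then
\[
N_\delta\le(m+1)\,T^{\frac12-\frac1{4m+2}}\le T .
\]
In each $\delta$-cube $Q$ that contains a sparse state, pick one such state $z_Q=(y_Q,\lambda_Q)$. Let $z'_Q$ be its replacement from Lemma~\ref{lem:certificate}. Every sparse $z\in Q$ has $\|y-y_Q\|_1\le2(m+1)\delta$ and $\|\lambda-\lambda_Q\|_1\le2m\delta/\rho$. Passing from $z_Q$ to $z$ thus changes $x^\top\UO y$ by at most $2(m+1)\delta$, and $G_f(\cdot,z'_Q)$ by at most $6(m+1)\delta/\rho$. So for all $x$ and all sparse $z$,
\[
x^\top\UO y\le\BSE_\kappa+\frac{8\kappa(m+1)\delta}{\rho}+\kappa\sum_Q\mathbf 1_Q(z)\,G_{f(x)}(z,z'_Q).
\]
By \eqref{eq:moves}, the last term is a nonnegative combination of gains of deviations \eqref{eq:local} with $\chi=1$, of total weight at most $\kappa(d+2)N_\delta$. Lemma~\ref{lem:transfer} and \eqref{eq:OR} bound the excess over $\BSE_\kappa\cdot T$ by $O(\kappa m\delta T/\rho+\kappa dN_\delta R)$, which is the stated error. For the last claim, take $\kappa=T^{1/(8m+4)}$ and apply Lemma~\ref{lem:modulus}.
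\end{proof}

\paragraph{Polynomial constants}
Given more time, the learner can track a certificate for every game.

\begin{theorem}\label{thm:poly}
There are a finite family and a prior, depending only on $T$, $n$ and $\vec\rho$, for which Algorithm~\ref{alg:learner} keeps all guarantees of Theorem~\ref{thm:every} except the running time. In addition, for every game, optimizer and $\kappa\ge1$,
\[
\E\Big[\sum_{t=1}^T\UO[i_t,j_t]\Big]\le\BSE_\kappa\cdot T+O\Big(\frac{\kappa\,\nO\,n\,m\sqrt{dT\ln(dT)}}{\rho}\Big).
\]
\end{theorem}

\begin{proof}
We may assume that $\kappa$ is an integer and that $\kappa,\nO\le T$. Spread half of the prior uniformly over $\Phi_0$. For the other half, draw $N,\kappa'\in[T]$ uniformly, and then a uniform game with $N$ optimizer actions whose entries are multiples of $1/T$. Use the deviation that sends $z$ to the lexicographically first $z'$ given by Lemma~\ref{lem:certificate} for this game and $\kappa'$.

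Round the entries of the true game down to multiples of $1/T$. This changes $\UO$ by at most $1/T$, gains and gaps by at most $6/(\rho T)$, and $\BSE_\kappa$ by at most $7\kappa/(\rho T)$. So the deviation $\phi$ of the rounded game and $\kappa$ satisfies, in the true game,
\[
x^\top\UO y\le\BSE_\kappa+\frac{14\kappa}{\rho T}+\kappa\,G_{f(x)}(z,\phi(z)).
\]
Its prior weight has $\ln(1/w(\phi))=O(\nO nm\ln(dT))$. Apply Lemma~\ref{lem:transfer} and Theorem~\ref{thm:engine}.
\end{proof}

\section{The Square-Root Rate in Generic Games}\label{sec:generic}

We return to the efficient algorithm, whose nonconstant monomials have not been used so far.

\begin{theorem}\label{thm:generic}
In almost every game $\Gamma$, the algorithm of Theorem~\ref{thm:every} guarantees, against every adaptive optimizer,
\[
\E\Big[\sum_{t=1}^T\UO[i_t,j_t]\Big]\le\BSE\cdot T+O_\Gamma\big(\sqrt{T\log T}\big).
\]
\end{theorem}

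\subsection{Regular Games}

For $\beta\in\R^{\nO}$, $a\in\R^n$ and $b\in\R^m$ with $\vec\rho+b>0$, consider the game in which the optimizer's utility is $x^\top\UO y+\beta\cdot x$, the learner's utilities are $u(x)+a$, and the budgets are $\vec\rho+b$. Let $V(\beta,a,b)$ be its BSE value. Call the original game \emph{regular} if $V$ is $C^2$ near $0$, and each first partial derivative of $V$ is either nonzero at $0$ or identically zero near $0$.

\begin{lemma}\label{lem:regular}
Almost every game is regular.
\end{lemma}

\begin{proof}
Fix any game, allowing arbitrary real entries. The function $V$ is semialgebraic, so it is $C^2$ outside a relatively closed null set. The zero set of each partial derivative has a null boundary. Hence the two conditions hold around almost every point $(\beta,a,b)$. Adding a constant to all $a_j$ does not change $V$, so they also hold around almost every point with $a_\bot=0$.

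Changing the budget $\rho_r$ to $\rho_r+b_r$ is equivalent to multiplying $\CL^r$ by $\rho_r/(\rho_r+b_r)$. Each shift $(\beta,a,b)$ with $a_\bot=0$ therefore acts as an invertible affine map on the games with the given budgets and null column. We have shown that almost every shift of any given game is regular.

The irregular games form a semialgebraic, hence measurable, set. By Fubini's theorem, its preimage under some shift is null. So it is null itself.
\end{proof}

\subsection{Regular Games Have Analytic Certificates}

\begin{lemma}\label{lem:local}
Let the game be regular, and let $z^0\in Z$. There are functions $h_\psi$, one for each move $\psi$, such that
\begin{equation}\label{eq:localcert}
x^\top\UO y\le\BSE+\sum_\psi h_\psi(z)\,G_{f(x)}(z,\psi(z))
\end{equation}
for all $x\in\Delta_{\nO}$ and all $z\in Z$ near $z^0$. Each $h_\psi$ is either zero or a rational function on $\R^d$ that is defined and positive at $z^0$.
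\end{lemma}

Away from the equilibrium, constant coefficients suffice. Near the equilibrium, a state is essentially an exact best response in a perturbed game. Expanding $V$ then gives a bound whose error is quadratic in the residuals of the optimality conditions. Swap regret controls only expressions affine in $x$, so the last step trades this quadratic term for an affine one by least squares.

\begin{proof}
Write $z^0=(y^0,\lambda^0)$. Suppose first that no $x$ has both $\gap_{f(x)}(z^0)=0$ and $x^\top\UO y^0\ge\BSE$. By compactness, for large $\kappa$,
\[
\max_x\big[x^\top\UO y^0-\kappa\,\gap_{f(x)}(z^0)\big]<\BSE .
\]
The minimax theorem gives $z'\in Z$ with $x^\top\UO y^0<\BSE+\kappa G_{f(x)}(z^0,z')$ for all $x$. This persists for $z$ near $z^0$, and \eqref{eq:moves} gives \eqref{eq:localcert} with constant coefficients.

Now suppose that $x^\star$ has $\gap_{f(x^\star)}(z^0)=0$ and $(x^\star)^\top\UO y^0=\BSE$. Let $I$ be its support.

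\emph{Step 1: the multipliers.}
Fix an action $j_0$ with $y^0_{j_0}>0$. Let $K$ be the disjoint union of the other actions and the resources. For $k\in K$, define a coordinate $z_k$ and a residual $\sigma_k(x,z)$, evaluated in the environment $f(x)$:
\[
(z_j,\sigma_j)=(y_j,\ \ell_{j_0}-\ell_j)\ \text{ for an action }j,\qquad(z_r,\sigma_r)=(\lambda_r,\ s_r)\ \text{ for a resource }r .
\]
Each $\sigma_k$ is affine in $x$ and polynomial in $z$. For $p\in\R^K$, write $V(\beta,p)$ for $V(\beta,a,b)$ with $a_{j_0}=0$, $a_j=-p_j$ and $b_r=p_r$. By complementary slackness, for small $p$,
\begin{equation}\label{eq:kkt}
\sigma_k+p_k\ge0\ \text{ and }\ z_k(\sigma_k+p_k)=0\ \text{ for all }k\in K\quad\Longrightarrow\quad x^\top\UO y+\beta\cdot x\le V(\beta,p).
\end{equation}
The premise holds for $(x^\star,z^0)$ and $p=0$, with equality in the conclusion at $\beta=0$. Hence $\nabla_\beta V(0)=x^\star$. Let $\mu=\nabla_pV(0)$. If $z^0_k=0$, increasing $p_k$ preserves the premise, so $\mu_k\ge0$.

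Partition $K$ into
\[
K_+=\{k:\sigma_k(x^\star,z^0)>0\},\qquad K_1=\{k\notin K_+:\ z^0_k>0\text{ or }\mu_k>0\},
\]
and the remainder $K_0$. We have $z^0_k=0$ on $K_+$ and $\mu_k=0$ on $K_0$. By regularity, near $0$ the function $V$ depends neither on $p_k$ for $k\in K_0$ nor on $\beta_i$ for $i\notin I$. Let $S(x,z)$ and $\mu^1$ be the restrictions of $\sigma(x,z)$ and $\mu$ to $K_1$.

\emph{Step 2: a bound with a quadratic error.}
Let $(x,z)\in\Delta_{\nO}\times Z$ be near $(x^\star,z^0)$. Form $\tilde z$ by setting the coordinates of $z$ in $K_+$ to zero, giving the removed probability to $j_0$. Set $p_k=0$ on $K_+$ and $p_k=-\sigma_k(x,\tilde z)$ elsewhere. Then $(x,\tilde z,p)$ satisfies the premise of \eqref{eq:kkt}.

Take $\beta_i=\e$ for $i\notin I$ and $\beta_i=0$ for $i\in I$, where $\e>0$ is a small constant. Taylor's theorem gives a constant $M$ such that
\[
x^\top\UO\tilde y+\e\sum_{i\notin I}x_i\le\BSE-\mu^1\cdot S(x,\tilde z)+M\|S(x,\tilde z)\|_2^2 .
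\]
Replacing $\tilde z$ by $z$ changes both sides by $O(\sum_{k\in K_+}z_k)$. The residuals in $K_+$ stay bounded away from zero, so this change is at most $\kappa\sum_{k\in K_+}z_k\sigma_k$ for a constant $\kappa>0$. Define
\[
H(x,z)=x^\top\UO y-\BSE+\mu^1\cdot S(x,z)-\kappa\sum_{k\in K_+}z_k\sigma_k(x,z).
\]
We have shown that, on $\Delta_{\nO}\times Z$ near $(x^\star,z^0)$,
\begin{equation}\label{eq:quad}
H(x,z)\le M\|S(x,z)\|_2^2-\e\sum_{i\notin I}x_i .
\end{equation}
Both $H$ and $S$ are affine in $x$ and vanish at $(x^\star,z^0)$. Apply \eqref{eq:quad} at $z^0$ and $x=(1-\theta)x^\star+\theta e_i$, divide by $\theta$, and let $\theta\to0$. This gives $H(e_i,z^0)\le0$ for $i\in I$ and $H(e_i,z^0)\le-\e$ for $i\notin I$. Since these values average to zero under $x^\star$,
\begin{equation}\label{eq:vertices}
H(e_i,z^0)=0\ \text{ for }i\in I,\qquad H(e_i,z^0)\le-\e\ \text{ for }i\notin I .
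\end{equation}

\emph{Step 3: the residuals determine $x$.}
Let $\mathcal X$ be the space of vectors supported on $I$ whose entries sum to zero. For $v\in\mathcal X$, write
\[
S(x^\star+v,z)=S(x^\star,z)+D(z)v,\qquad H(x^\star+v,z)=H(x^\star,z)+q(z)\cdot v .
\]
The linear map $D(z):\mathcal X\to\R^{K_1}$ and the vector $q(z)\in\mathcal X$ are polynomial in $z$. By \eqref{eq:vertices}, $q(z^0)=0$.

We claim that $D(z^0)$ is injective. Let $v$ be a small vector in its kernel, and let $x=x^\star+v$. Then $S(x,z^0)=0$ and $H(x,z^0)=0$, so $x^\top\UO y^0=\BSE$. The perturbation $p$ that Step~2 builds for $(x,z^0)$ is supported on $K_0$. Thus \eqref{eq:kkt} gives $\BSE+\beta\cdot x\le V(\beta,p)=V(\beta,0)$ for all small $\beta$. It follows that $x=\nabla_\beta V(0)=x^\star$, so $v=0$.

\emph{Step 4: removing the quadratic term.}
For $z$ near $z^0$, write $D=D(z)$ and define the rational functions
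\[
\hat x(z)=x^\star-(D^\top D)^{-1}D^\top S(x^\star,z),\qquad\nu(z)=D(D^\top D)^{-1}q(z)+M\,S(\hat x(z),z).
\]
If $\mathcal X=\{0\}$, omit the terms containing $D$. We have $\hat x(z^0)=x^\star$, $\nu(z^0)=0$ and $D^\top S(\hat x(z),z)=0$. Hence $D^\top\nu(z)=q(z)$, which means that $H(x,z)-\nu(z)\cdot S(x,z)$ is constant for $x\in x^\star+\mathcal X$.

At $x=\hat x(z)$, this constant equals $H(\hat x,z)-M\|S(\hat x,z)\|_2^2$. The point $\hat x(z)$ lies in $\Delta_{\nO}$ near $x^\star$, so for $z\in Z$ the constant is at most $0$ by \eqref{eq:quad}. Therefore $H(e_i,z)\le\nu(z)\cdot S(e_i,z)$ for $i\in I$. For $i\notin I$, the same inequality follows from \eqref{eq:vertices} by continuity. Averaging over $i$, we get, for every $x\in\Delta_{\nO}$ and every $z\in Z$ near $z^0$,
\begin{equation}\label{eq:linear}
x^\top\UO y-\BSE\le\sum_{k\in K_1}\big(\nu_k(z)-\mu_k\big)\sigma_k+\kappa\sum_{k\in K_+}z_k\sigma_k .
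\end{equation}

\emph{Step 5: rewriting in terms of moves.}
Each $k\in K$ has a ``down'' move with gain $z_k\sigma_k$, namely swap $j\to j_0$ or reset $r$. It also has an ``up'' move with gain $-\omega_k\sigma_k$, namely swap $j_0\to j$ with $\omega_k=y_{j_0}$, or raise $r$ with $\omega_k=1/\rho$. Assign coefficients as follows.
\begin{itemize}
\item If $k\in K_+$, the down move gets $\kappa$.
\item If $k\in K_1$ and $z^0_k=0$, then $\mu_k>0$, and the up move gets $(\mu_k-\nu_k(z))/\omega_k$.
\item If $k\in K_1$ and $z^0_k>0$, let $B=1+|\mu_k|$. The up move gets $B/\omega_k$, and the down move gets $(B+\nu_k(z)-\mu_k)/z_k$.
\end{itemize}
All other moves get zero. The listed coefficients are positive at $z^0$, and they turn \eqref{eq:linear} into \eqref{eq:localcert}.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Lemma~\ref{lem:regular}, we may assume that the game is regular. Work in the coordinates $\zeta$. For each $z^0\in Z$, choose $r,c,M>0$ such that the following hold on the complex polydisc of radius $3r$ around $z^0$. Each nonzero $h_\psi$ from Lemma~\ref{lem:local} is holomorphic, is bounded by $M$, and is at least $c$ at real points. Inequality \eqref{eq:localcert} holds at all states.

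Finitely many of the open real boxes of radius $r$ cover $Z$. Choose a power of two $\delta$, depending only on the game, such that for each of these boxes
\[
\delta<r/2\qquad\text{and}\qquad M\big((1-2\delta/r)^{-d}-1\big)\le c .
\]

Let $Q$ be a $\delta$-cube that contains a sparse state. It meets one of the boxes, and we use the certificate of that box on $Q$. Expand a nonzero $h_\psi$ at the lower corner of $Q$ as $\sum_\alpha h_\alpha\xi^\alpha$. Cauchy's estimates give $|h_\alpha|\le M(\delta/r)^{|\alpha|}$, and hence
\[
\sum_{\alpha\ne0}2^{|\alpha|}|h_\alpha|\le c\le h_0 .
\]
Truncating at degree $k=\lceil\log_2T\rceil$ therefore changes $h_\psi$ by at most $c/T$ on $Q$. With sums over $1\le|\alpha|\le k$, the truncated series equals
\[
\Big(h_0-\sum_{h_\alpha<0}|h_\alpha|\Big)+\sum_{h_\alpha>0}h_\alpha\,\xi^\alpha+\sum_{h_\alpha<0}|h_\alpha|\,(1-\xi^\alpha).
\]
The coefficients here are nonnegative and sum to at most $2M$.

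For large $T$ we have $N_\delta\le T$ and $(k+1)^d\le T$, so all the corresponding deviations \eqref{eq:local} belong to $\Phi_0$. Sum over cubes and moves, and recall that the gain of a move is $O(1/\rho)$ in absolute value. The hypothesis of Lemma~\ref{lem:transfer} then holds with $V=\BSE+O_\Gamma(1/T)$ and total weight $O_\Gamma(1)$. By \eqref{eq:OR}, the optimizer earns at most $\BSE\cdot T+O_\Gamma(R)$.
\end{proof}

\subsection{Generic Learner Payoffs and Arbitrary Optimizer Payoffs}

Theorem~\ref{thm:generic} needs $\UO$ to be generic too. For the explicit bounds of Section~\ref{sec:every} to hold against the exact BSE, genericity on the learner's side is enough.

\begin{proposition}\label{prop:exact}
For almost every $(\UL,\CL^1,\dots,\CL^m)$ there is $\kappa$ such that $\BSE_\kappa=\BSE$ for all $\UO\in[0,1]^{\nO\times n}$.
\end{proposition}

The idea is to round a point with gap $\e$ randomly to exact best responses, with bias and variance $O(\e)$.

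\begin{proof}
Work in the affine space of tuples $\omega=(x,y,\lambda,\tau)$ with $\sum_ix_i=\sum_jy_j=1$. The \emph{constraint functions} are $x_i$, $y_j$, $\lambda_r$, $g_j=\tau-\ell_j$ and $s_r$. Call $\omega$ \emph{exact} if all of them are nonnegative and each pair $(y_j,g_j)$ or $(\lambda_r,s_r)$ has a zero member. An exact point has $y\in\BR(f(x))$.

A shift $(a,b)$ replaces $g$ by $g-a$ and $s$ by $s+b$. Apply Sard's theorem to each subcollection of $(g,s)$, restricted to each subspace on which some of the $x_i,y_j,\lambda_r$ vanish. It shows that, after almost every shift, the constraint functions that vanish at any point have linearly independent gradients. By the Fubini argument of Lemma~\ref{lem:regular}, this holds for almost all learner payoffs. Fix such payoffs.

Extend each $(x,z)\in\Delta_{\nO}\times Z$ to a tuple by setting $\tau=\max_j\ell_j$. A pair with zero gap gives an exact point $\omega^0$. The constraint functions that vanish at $\omega^0$ extend to smooth coordinates on a small box, on which the other constraint functions stay positive.

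Take $(x,z)$ close to $\omega^0$, with gap $\e$. Lemma~\ref{lem:gap} gives $s_r\ge-\e$ and
\[
\sum_jy_jg_j+\sum_r\lambda_r\max\{s_r,0\}\le\e .
\]
We modify the point in the new coordinates. First raise each negative $s_r$ to zero. Next, in each pair with only one member vanishing at $\omega^0$, set that member to zero. Its partner is bounded away from zero, so these changes have size $O(\e)$.

Finally, replace each remaining pair $(p,q)\ne(0,0)$ by $(p+q,0)$ with probability $p/(p+q)$, and by $(0,p+q)$ otherwise. This preserves the mean and has expected squared displacement $2pq$, which sums to at most $2\e$ over the pairs. Every resulting point is exact.

In these coordinates, the first and second derivatives of $x^\top\UO y$ are bounded uniformly in $\UO$. Taylor's theorem gives $x^\top\UO y\le\BSE+O(\e)$. Finitely many such neighborhoods cover the compact set of pairs with zero gap, and outside them the gap is bounded below. So $x^\top\UO y\le\BSE+\kappa\,\gap_{f(x)}(z)$ everywhere, for a constant $\kappa$ independent of $\UO$.
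\end{proof}

\section{No Exponent Works for Every Game}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Fix $k\ge2$, and let $n=k+3$, $m=1$ and $\rho=1/4$. Consider any learner, even one that observes a noisy outcome of every action. Suppose that its regret over $[T]$ is $o(T^{1-1/(2k)})$ uniformly over stationary environments. Then there is a game with $\nO=k+1$ and $\BSE=0$ in which, for infinitely many $T$, some stationary optimizer has expected utility at least
\[
\frac{T^{1-1/(2k)}}{32(k+1)} .
\]
\end{theorem}

For each $T$ we construct $k+1$ games that the learner cannot tell apart, each forbidding a different action. These games change with $T$, so a final volume argument extracts a single one.

\begin{proof}
\emph{The environments.}
The learner's actions are $\bot,A,B_0,\dots,B_k$, and $\bot$ has utility zero. For $s\in\R$ and $w,v\in\R^{k+1}$, define the environment $f[s,w,v]$ as follows. Action $A$ has utility $\frac12$ and cost $\frac14-s$. Action $B_l$ has utility $\frac12+v_l$ and cost $\frac14-s+w_l$.

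Let $\bar f$ be the case $s=0$, $w_l=\frac14$, $v_l=\frac18$, and let $\e=1/(32(k+2))$. Every environment below is within $2\e$ of $\bar f$ in each of its $2k+4$ non-null coordinates.

\emph{The noise.}
Let $\bar P$ be the product distribution on $\{0,1\}^{2k+4}$ with mean $\bar f$. In environment $f$, the outcomes of all actions are drawn from
\[
P_f(o)=\bar P(o)\Big(1+\sum_\iota(f_\iota-\bar f_\iota)\,\frac{o_\iota-\bar f_\iota}{\bar f_\iota(1-\bar f_\iota)}\Big).
\]
Each fraction has absolute value at most $4$, so the factor in parentheses lies in $[\frac12,\frac32]$. Thus $P_f$ is a distribution with mean $f$. It is affine in $f$, so a mixed strategy $x$ produces exactly $P_{f(x)}$.

If $f$ and $f'$ differ by $h$ in one coordinate and agree elsewhere, then $\mathrm{KL}(P_{f'}\|P_f)\le\chi^2(P_{f'}\|P_f)\le32h^2$. By Pinsker's inequality, the expected number of plays of any action over $T$ rounds differs between $f$ and $f'$ by at most $4hT^{3/2}$.

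\emph{The games.}
Let $\theta\in\Theta=[\frac14,\frac14+\e]^{k+1}$ and $p\in\{0,\dots,k\}$, with action indices taken modulo $k+1$. In the game $\Gamma(\theta,p)$, the optimizer earns $1$ when the learner plays $B_p$ and $0$ otherwise. Its mixed strategies are the points of the simplex $\{\xi\in\R^k_{\ge0}:\sum_i\xi_i\le\e\}$, whose $k+1$ vertices are its actions. With $\xi_{k+1}=0$, the strategy $\xi$ induces
\begin{gather*}
s=\xi_1,\qquad w_p=\theta_p,\qquad v_p=(\tfrac12+s)\theta_p,\\
w_{p+i}=\theta_{p+i}-\xi_i,\qquad v_{p+i}=\tfrac12w_{p+i}+s\,\theta_{p+i}-\xi_{i+1}\qquad(1\le i\le k).
\end{gather*}
These expressions are affine in $\xi$, and they satisfy
\begin{equation}\label{eq:chain}
v_{p+i}-(\tfrac12+s)\,w_{p+i}=s\,\xi_i-\xi_{i+1}.
\end{equation}

\emph{The BSE value is zero.}
Suppose that a best response to $\xi$ uses $B_p$, and let $\lambda$ be an optimal price. Since $\ell_{B_p}\ge\ell_A$, we have $\lambda\le\frac12+s<1$. Then $\ell_A>0=\ell_\bot$, so the response does not use $\bot$. Every $B_l$ costs more than $\frac14$. Feasibility therefore forces the response to use $A$, and forces $s>0$.

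Now $\ell_A=\ell_{B_p}$, so $\lambda=\frac12+s$. By \eqref{eq:chain}, the conditions $\ell_{B_{p+i}}\le\ell_A$ say that $\xi_{i+1}\ge s\xi_i$ for all $i$. Hence $0=\xi_{k+1}\ge s^{k+1}>0$, a contradiction.

\emph{One horizon.}
Let $\delta=(8(k+1)\sqrt T)^{-1/k}$, which is at least $T^{-1/(2k)}/16$. Take $T$ so large that $\delta\le\e/2$ and the learner's regret is at most $\delta T/4$. For $\omega\in\Theta'=[\frac14,\frac14+\frac\e2]^{k+1}$, consider the stationary environment $f^\omega=f[\delta,\omega,(\frac12+\delta)\omega]$.

Playing $B_0$ with probability $\delta/\omega_0$, and $A$ otherwise, is feasible in $f^\omega$ and earns at least $\frac12+\frac\delta2$. Each $B_l$ has utility at most $\frac34$, and the other actions have utility at most $\frac12$. So the learner plays the actions $B_l$ at least $\delta T$ times in total, in expectation. Choose $p$ such that it plays $B_p$ at least $\delta T/(k+1)$ times in expectation.

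Set $\theta_p=\omega_p$ and $\theta_{p+i}=\omega_{p+i}+\delta^i$ for $1\le i\le k$. In $\Gamma(\theta,p)$, let the optimizer play $\xi_i=\delta^i$. By \eqref{eq:chain}, the induced environment equals $f^\omega$, except that the utility of $B_{p+k}$ is larger by $\delta^{k+1}$. The optimizer therefore earns at least
\begin{equation}\label{eq:earn}
\frac{\delta T}{k+1}-4\delta^{k+1}T^{3/2}=\frac{\delta T}{2(k+1)}\ge\frac{T^{1-1/(2k)}}{32(k+1)} .
\end{equation}

\emph{One game.}
Let $\mathcal B_T$ be the set of $\theta\in\Theta$ such that, for some $p$, the strategy $\xi_i=\delta^i$ earns at least the right side of \eqref{eq:earn} in $\Gamma(\theta,p)$. This set is closed, because expected payoffs are polynomial in $\theta$. We have shown that $k+1$ translates of $\mathcal B_T$ cover $\Theta'$. Hence $\mathrm{vol}(\mathcal B_T)\ge\mathrm{vol}(\Theta')/(k+1)$ for all large $T$.

By the reverse Fatou lemma, a set of $\theta$ of positive volume lies in infinitely many $\mathcal B_T$. For any such $\theta$, one value of $p$ works for infinitely many $T$. The game $\Gamma(\theta,p)$ proves the theorem.
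\end{proof}

\section{Budgeted Optimizer}\label{sec:budgeted}

Suppose that the optimizer has a cost matrix $\CO\in[0,1]^{\nO\times n}$, a budget $\rO T$, and an action of zero cost. Its value $\BSE^{\mathrm b}$ is then the largest utility among the points with cost at most $\rO$ in the convex hull of
\[
\big\{(x^\top\UO y,\ x^\top\CO y):\ y\in\BR(f(x))\big\}.
\]
We use the reduction of \cite[Section~7]{FST26b}. The zero-cost action gives Slater's condition. So by convex duality there is $\mu\in[0,1/\rO]$ such that
\[
x^\top(\UO-\mu\CO)y+\mu\rO\le\BSE^{\mathrm b}\qquad\text{whenever }y\in\BR(f(x)).
\]
Define $U'[i,j]=(\UO[i,j]-\mu\CO[i,j]+\mu)/(1+\mu)\in[0,1]$, and let $\BSE'$ be the unbudgeted value of $U'$. Every play that respects the optimizer's budget satisfies
\[
\sum_t\UO[i_t,j_t]-\BSE^{\mathrm b}\cdot T\le(1+\mu)\Big(\sum_tU'[i_t,j_t]-\BSE'\cdot T\Big).
\]

Our algorithms do not depend on the optimizer's utility, so their guarantees apply to $U'$. In every game, the efficient algorithm holds a budgeted optimizer to $\BSE^{\mathrm b}\cdot T+O_\Gamma(T^{1-c})$. For almost all learner payoffs, Theorem~\ref{thm:poly} and Proposition~\ref{prop:exact} improve the error to $O_\Gamma(\sqrt{T\log T})$ with the exponential-time variant. We do not claim this last rate for the efficient algorithm against a budgeted optimizer, because the game with utility $U'$ need not be regular.

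\end{document}
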